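# Coexistence versus first order switching in backreacted two-order insulator/superconductor transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study several charged scalar condensates on the five dimensional AdS soliton with full backreaction. Within explicit bounds on the geometry, we prove that the solutions with no further condensation instability form one monotone family. We also prove that a nodeless coexisting solution of moderate energy has lower energy than its competitors of the same charge. At the triple point we derive the exact condition for a direct first order transition between two orders. It replaces the condition of Peng and Liu, which fails in their own model: for their masses, and up to three times their backreaction, the orders are separated near that point by a coexisting phase and the entanglement entropy is continuous. We also prove that their first order transition at $\mu=2.797$ is incompatible with the coexisting solutions they report.

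## I. Introduction

Through the AdS/CFT correspondence [1], a charged bulk scalar can model superconductivity at strong coupling [2]. On the AdS soliton the scalar condenses above a critical chemical potential, which describes an insulator/superconductor transition [3]. Horowitz and Way added the backreaction and found that it can make this transition first order [4].

In Landau theory, the quartic couplings decide whether two orders coexist or exchange by a first order transition [5]. Holographic coexistence was found numerically on black holes [6,7], on the AdS soliton in the probe limit [8], and recently in a backreacted hard wall model [9]. Analytical work has mostly used expansions near a critical point [10]. The closest global result is due to Yu [11], who proved in the probe limit that a nodeless condensate of one scalar minimizes the free energy at fixed charge.

The holographic entanglement entropy [12] is a useful probe of these transitions [13]. Peng and Liu [14] applied it to two backreacting scalars on the soliton. With backreaction $\gamma=0.1$, masses $m_1^2=0$, $m_2^2=-15/4$ and charges $q_1=q$, $q_2=1$, they reported a direct first order transition between the orders for all $q>1.81$. For $q=2$ they placed it at $\mu=2.797$ and found the coexisting solutions unstable. They also proposed a condition for such a transition, which approximates the statement that the heavier scalar condenses first and does not involve $\gamma$.

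Here we prove uniqueness and minimum energy theorems that hold with backreaction and for any number of scalars. We then derive the correct condition and show that the phase diagram of [14] must be revised. The argument adapts the convexity in the density known from Thomas–Fermi–von Weizsäcker theory [15]. The new ingredient is a choice of variables in which that argument survives gravity.

Section II sets up these variables. Section III proves the theorems, and Section IV gives the conclusions.

## II. Equations of motion and boundary conditions

We take scalars with charges $q_i>0$ and distinct masses $m_i^2>-4$. With unit AdS radius and $16\pi G_N=1$,

$$\mathcal L=R+12-\gamma\Big[\tfrac14F_{MN}F^{MN}+\sum_i\big((\partial\psi_i)^2+q_i^2\psi_i^2A_MA^M+m_i^2\psi_i^2\big)\Big].\tag{1}$$

This gives the field equations of [4,14]. The ansatz is $A=\phi(r)dt$, $\psi_i=\psi_i(r)$ and

$$ds^2=-r^2e^{C}dt^2+\frac{dr^2}{r^2B}+r^2(dx^2+dy^2)+r^2Be^{D}d\chi^2 .\tag{2}$$

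The circle $\chi$ has period $\pi$ and closes smoothly at the tip $r_s$. A subscript $s$ will denote tip values. At infinity $B\to1$, $C,D\to0$, $\phi\simeq\mu-\rho/r^2$ with $\mu>0$, and $\psi_i=O(r^{-\Delta_i})$ with $\Delta_i=2+\sqrt{4+m_i^2}$.

Let $e^a,e^b,e^c$ be the scale factors of $t,x,\chi$, and let $\ell$ be proper radial distance. Put $V=e^{a+2b+c}$, $E=e^{-a}\phi_\ell$, $M=\sum m_i^2\psi_i^2$ and $K=e^{-2a}\phi^2\sum q_i^2\psi_i^2$. With $\Box=V^{-1}\partial_\ell V\partial_\ell$, the Einstein equations are

$$\Box b=\Box c=4-\gamma\big(\tfrac13M+\tfrac16E^2\big),\qquad \Box(a-b)=\gamma\big(K+\tfrac12E^2\big),\tag{3}$$

$$(\ln V)_\ell^2-a_\ell^2-2b_\ell^2-c_\ell^2=12+\gamma\Big(\sum\psi_{i,\ell}^2+K-M-\tfrac12E^2\Big).\tag{4}$$

The Maxwell equation is $(Ve^{-2a}\phi_\ell)_\ell=2VK/\phi$, so $\phi$ is positive and increases outward. Combined with (3) and tip regularity, it gives the first integral $(a-b)_\ell=\frac\gamma2e^{-2a}\phi\phi_\ell$.

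By (3), $\tau=b-c$ is harmonic, and $V\tau_\ell=-2\kappa$ with $\kappa=r_s^3e^{C_s/2}$. We use $\tau$ as the radial coordinate, together with $u=(1-e^{-2\tau})^{1/2}$. The boundary is $\tau=u=0$ and the tip is $\tau=\infty$, $u=1$. Dots denote $d/d\tau$ and primes denote $d/du$. Integrals with no measure shown are over $0<\tau<\infty$.

Now $\Box=W^{-1}\partial_\tau^2$ with $W=V^2/4\kappa^2$. On the pure soliton $W$ equals $W_0=1/(16\sinh^2\tau)=(1-u^2)/4u^4$. We define $\sigma,w,\Phi,Q,\Lambda,G$ by

$$\begin{gathered}W=W_0e^{-2\sigma},\qquad w=C/2,\qquad \Phi=\kappa^{-1/4}e^{-3w/4}\phi,\qquad Q\Phi=-e^{-2a}\phi\dot\phi,\\ \Lambda=e^{-\sigma/2}/u,\qquad G=\Lambda-\tfrac38\gamma\Phi^2 .\end{gathered}\tag{5}$$

Then $Q\ge0$, $r^2=\kappa^{1/2}e^{-(\sigma+w)/2}/u$ and $e^{-2a}\phi^2=\Phi^2/\Lambda$. Writing $n=WK$ and $s=WM$, the equations become

$$\ddot\psi_i=U_i\psi_i,\qquad U_i=W\big(m_i^2-q_i^2\Phi^2/\Lambda\big),\tag{6}$$

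$$\dot\Phi=-GQ,\qquad \dot Q=-2n/\Phi-\tfrac38\gamma\Phi Q^2,\tag{7}$$

$$\ddot\sigma=16(W_0-W)-\gamma\big(n-\tfrac43s-\tfrac16\Lambda Q^2\big),\tag{8}$$

$$\dot w=-\tfrac\gamma2Q\Phi,\qquad \ddot w=\gamma\big(n+\tfrac12\Lambda Q^2\big).\tag{9}$$

The constraint (4) becomes

$$\tfrac32\dot\sigma\coth\tau+\tfrac34\dot\sigma^2+12(W_0-W)-\tfrac12\dot w+\tfrac\gamma2GQ^2=\gamma\Big(\sum\dot\psi_i^2+n-s\Big).\tag{10}$$

At the boundary $w=0$ and $\sigma=o(\tau)$. At the tip $Q$ and all $\tau$ derivatives vanish, and $\ln\kappa=w_s-3\sigma_s$. The boundary data are

$$\nu\equiv\Phi(0)=\mu\kappa^{-1/4},\qquad Q_b\equiv Q(0)=\rho\kappa^{-3/4},\qquad j\equiv-\dot w(0)=\tfrac\gamma2\nu Q_b .\tag{11}$$

The boundary stress tensor [16] is traceless. The $r^{-4}$ terms of the metric give $p_x-p_\chi=4\kappa$ and $\epsilon+p_x=4\kappa j=2\gamma\mu\rho$. The charge density is $2\gamma\rho$, so the energy and free energy densities are

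$$\epsilon=\kappa(3j-1),\qquad F=\epsilon-2\gamma\mu\rho=-\kappa(1+j).\tag{12}$$

Put $h(x)=e^x-1-x$ and

$$I[\sigma,\Phi]=I_g+\frac\gamma2\int\frac{\dot\Phi^2}{G},\qquad I_g=\int\Big[\tfrac34\dot\sigma^2+12W_0h(-2\sigma)\Big].\tag{13}$$

We integrate (10) over $\tau$. Equations (6), (8) and (9) give, in turn,

$$\int\sum\dot\psi_i^2=\int(n-s),\quad \gamma\int\big(n-\tfrac43s\big)=\int\big[16(W_0-W)+\tfrac\gamma6\Lambda Q^2\big],\quad \gamma\int n=j-\tfrac\gamma2\int\Lambda Q^2 .$$

The right side of (10) therefore integrates to $24\int(W_0-W)+j/2$. On the left, $\int\dot\sigma\coth\tau=\sigma_s+16\int W_0\sigma$. Every solution thus obeys

$$2I=j+\ln\kappa .\tag{14}$$

One more estimate holds when all $m_i^2\le0$. The function $\eta=\sigma-w/3\ge\sigma$ satisfies

$$\ddot\eta=16(W_0-W)-\tfrac43\gamma(n-s).$$

It is concave wherever it is negative. Since $\eta(0)=\dot\eta(\infty)=0$, it follows that $\eta\ge0$. Also $\ddot\eta\le32W_0\eta$, and $\coth\tau$ solves the corresponding equality. Their Wronskian vanishes at the tip, so $\eta/\coth\tau$ increases. Using $3\eta_s=-\ln\kappa$,

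$$\kappa\le1,\qquad \tfrac13w\le\sigma\le-\tfrac13\ln\kappa\,\coth\tau\qquad(\text{all }m_i^2\le0).\tag{15}$$

## III. Properties of scalar condensation

The entanglement entropy of a half space is proportional to $\int e^{b+c}d\ell$. In the normalization of [13,14] its finite part is

$$S_{EE}=\kappa^{1/2}\Big[-1+\int_0^1\big(e^{-(3\sigma+w)/2}-1\big)\frac{du}{u^2}\Big].\tag{16}$$

It jumps only if the preferred solution jumps, so we need to know when two phases can compete.

Call a pair $(\sigma,\Phi)$ **subcritical** if $-\partial_\tau^2+U_i\ge0$ for every $i$. The operator is nonnegative whenever it has a positive regular solution or supersolution. Hence every solution in which all scalars are nonzero and nodeless is subcritical. A ground state with nodeless condensates must also be subcritical. Otherwise one of the absent scalars, which enters the action quadratically, would lower the free energy.

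Call a solution **admissible** if

$$|\sigma|\le\tfrac12,\qquad w_s\ge-\tfrac13,\qquad G>0,\qquad \gamma M\le12 .\tag{17}$$

These conditions do not restrict the charges. They hold for all solutions of small amplitude when $\gamma\mu^2<8/3$. Lemma 2 verifies them at finite amplitude in the model of [14].

**Lemma 1.** Take an admissible solution and any subcritical pair $(\tilde\sigma,\tilde\Phi)$, not necessarily a solution. Assume that the pair has the same regularity at both ends, with $|\tilde\sigma|\le\frac12$ and $\tilde G>0$. Put $\alpha=\sigma-\tilde\sigma$ and $\tilde Q=-\dot{\tilde\Phi}/\tilde G$. Then

$$\begin{gathered}\tilde I-I-\gamma Q_b(\tilde\nu-\nu)\ge\mathcal B,\\ \mathcal B\equiv\int\Big[\tfrac1{12}\dot\alpha^2+\tfrac\gamma2\tilde G(\tilde Q-Q)^2+\tfrac3{16}\gamma^2Q^2(\tilde\Phi-\Phi)^2\Big].\end{gathered}\tag{18}$$

*Proof.* Freeze the scalars at their values in the solution and consider $J=I-\gamma\sum\int U_i\psi_i^2$. Subcriticality and (6) give $\int(\tilde U_i-U_i)\psi_i^2\ge0$, so $\tilde I-I\ge\tilde J-J$.

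The Euler–Lagrange equations of $J$ are (7) and (8). The part of $\tilde J-J$ linear in $\alpha$ and $\tilde\Phi-\Phi$ is therefore the boundary term $\gamma Q_b(\tilde\nu-\nu)$. Using $\tilde W=We^{2\alpha}$ and $\tilde\Lambda=\Lambda e^{\alpha/2}$, the exact remainder is

$$\begin{aligned}\int\Big[&\tfrac34\dot\alpha^2+W(12-\gamma M)h(2\alpha)+\tfrac\gamma2\tilde G(\tilde Q-Q)^2+\tfrac3{16}\gamma^2Q^2(\tilde\Phi-\Phi)^2\\&+\gamma ne^{3\alpha/2}\big(\tilde\Phi/\Phi-e^{-3\alpha/2}\big)^2-\gamma n\,h(-\tfrac32\alpha)-\tfrac\gamma2\Lambda Q^2h(\tfrac12\alpha)\Big].\end{aligned}$$

Only the last two terms are negative. Since $|\alpha|\le1$ and $h(3/2)<2$, both $h(-\frac32\alpha)$ and $h(\frac12\alpha)$ are at most $2\alpha^2$. Also $\alpha(\tau)^2\le\tau\int\dot\alpha^2$. By (9), the two terms together have magnitude at most

$$2\int\ddot w\,\alpha^2\le2\int\tau\ddot w\int\dot\alpha^2=2|w_s|\int\dot\alpha^2\le\tfrac23\int\dot\alpha^2 .$$

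This proves (18). ∎

**Theorem 1 (uniqueness).** Fix $\gamma$, the masses and the charges. For each $\nu$ there is at most one admissible subcritical solution, up to the signs of the $\psi_i$. Two distinct such solutions, not both normal, satisfy $(\tilde\nu-\nu)(\tilde Q_b-Q_b)>0$.

*Proof.* Apply (18) in both directions and add:

$$\gamma(\tilde\nu-\nu)(\tilde Q_b-Q_b)\ge\mathcal B+\tilde{\mathcal B}.$$

Suppose $\mathcal B=0$. Then $\tilde\sigma=\sigma$, $\tilde Q=Q$ and $Q(\tilde\Phi-\Phi)=0$. If $Q\equiv0$, both solutions are normal, and a normal solution is fixed by $\nu$. Otherwise $\Phi$ and $\tilde\Phi$ agree at a point and obey the same first order equation, so they coincide. Then (7) fixes $\sum q_i^2\psi_i^2$. Each $\psi_i$ is a multiple of the solution of (6) that behaves as $u^{\Delta_i/2}$. The $\Delta_i$ are distinct, so these multiples are fixed up to sign. ∎

The candidate ground states are thus ordered by $\nu$, and $S_{EE}$ is single valued along them. Wherever an admissible nodeless solution has all orders present, no admissible solution with the same $\nu$ and fewer orders is subcritical.

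**Theorem 2 (minimum energy).** An admissible subcritical solution with $\rho>0$ and $j\le\frac12$ has strictly lower energy than every other admissible solution with the same $\rho$. If all $m_i^2\le0$, it suffices that $j\le\frac34$.

By (12), this includes every such solution of negative energy.

*Proof.* Mark the subcritical solution with a tilde and put $z^4=\tilde\kappa/\kappa$. Equal $\rho$ means $Q_b=z^3\tilde Q_b$. Equations (14) and (18) give

$$3j\ge\tilde j(4z^3-1)-4\ln z+2\mathcal B.$$

By (12),

$$\frac{\epsilon-\tilde\epsilon}{\kappa}\ge H(z)+2\mathcal B,\qquad H=z^4-1-4\ln z-\tilde j\,(3z^4-4z^3+1).$$

Here $H(1)=0$ and

$$dH/dz=4z^2(z-1)\big(1+z^{-1}+z^{-2}+z^{-3}-3\tilde j\big).$$

Admissibility gives $-\frac{11}6\le\ln\kappa\le\frac32$ for both solutions. Hence $z\le e^{5/6}$ and $1+z^{-1}+z^{-2}+z^{-3}>1.7$. For nonpositive masses, (15) improves this to $z\le e^{11/24}$ and a sum above $2.28$. In both cases $H\ge0$. Finally, $\mathcal B>0$ for distinct solutions, as in Theorem 1. ∎

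We now turn to two orders at fixed $\mu$. Since $\mu=\nu\kappa^{1/4}$, a first order transition between admissible subcritical solutions requires $\mu$ to be a nonmonotonic function of $\nu$. Near the triple point this can be decided exactly.

Let $\mu_i$ be the onset of order $i$ on the pure soliton. The triple point is $\mu_1=\mu_2=\mu_c$. Let $n_i$ and $s_i$ be the densities $n$ and $s$ of the lowest linear mode $\hat\psi_i$ there, normalized by $\int n_i=1$. Put

$$N_i(\tau)=\int_\tau^\infty n_i,\qquad p_i=n_i-\tfrac43s_i,\qquad L=-\partial_\tau^2+32W_0 .$$

The operator $L$ has the Green function $(\tau_<\coth\tau_<-1)\coth\tau_>$. Define

$$A_{ik}=\frac2{\mu_c^2}\int_0^1\frac{1-\frac38\gamma\mu_c^2u}{1-u^2}N_iN_k\,du+\frac{3\gamma}4\int p_iL^{-1}p_k-\frac\gamma4 .\tag{19}$$

**Theorem 3 (condition for a first order transition).** For solutions of small amplitude near the triple point, the following hold.

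(a) If $A$ is positive definite, the two pure phases are separated by a wedge of coexisting phase. All transitions are continuous, and so is $S_{EE}$.

(b) If $A_{11},A_{22}>0$ and $A_{12}>\sqrt{A_{11}A_{22}}$, the pure phases meet on a first order line.

(c) For any two distinct masses, case (a) holds up to the first positive root of the quadratic equation $\det A(\gamma)=0$. For $m_1^2=0$, $m_2^2=-15/4$ and $q_2=1$, it holds for all $0<\gamma\le0.3$.

*Proof of (a) and (b).* Write $\psi_i=\sqrt{x_i}\,\hat\psi_i$, where $\hat\psi_i$ is continued as the lowest eigenfunction of $-\partial_\tau^2+U_i$ with weight $uW_0$. The lowest eigenvalue is simple, and the linearizations of (7) and (8) are uniquely solvable. The implicit function theorem then gives all fields as smooth functions of $(x_1,x_2,\nu,q_1)$. The constraint (10) follows whenever (6)–(9) hold, because it is a first integral that vanishes at the tip.

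To first order,

$$Q=\frac2{\mu_c}\sum x_kN_k,\qquad \Phi=\nu-\int_0^\tau GQ,\qquad \sigma=\gamma\sum x_kL^{-1}p_k,\qquad j=\gamma\sum x_k .$$

Applying (14) to each pure branch gives $\ln\kappa=-j$ at this order. Hence $\ln\nu=\ln\mu+\frac\gamma4\sum x_k$.

Put $l_i=\ln(\mu/\mu_i)$. The lowest eigenvalue is a positive multiple of

$$\lambda_i=\tfrac34\int p_i\sigma-\int n_i\ln(\Phi/\mu_i)=\sum_kA_{ik}x_k-l_i,$$

up to second order terms. The subcritical solutions are those with

$$x_i\ge0,\qquad\lambda_i\ge0,\qquad x_i\lambda_i=0 .\tag{20}$$

If $A>0$, the map $x\mapsto\lambda$ is strongly monotone for small $x$. Then (20) has exactly one small solution, and it depends continuously on $(l_1,l_2)$. Both orders are present in the wedge where, to leading order, $A^{-1}l$ has positive entries. Continuity of $S_{EE}$ follows from (16). This proves (a).

For (b), equations (12) and (14) give

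$$\ln|F|=2I-\tfrac12j^2+O(x^3)=2\gamma\,x^TAx+O(x^3).$$

The pure phases have $x^TAx=l_i^2/A_{ii}$. Their free energies cross on $l_1/\sqrt{A_{11}}=l_2/\sqrt{A_{22}}$, and both satisfy (20) there. The mixed solution has $x^TAx=l^TA^{-1}l$. This is smaller than either pure value because $\det A<0$, so the mixed solution has higher free energy.

*Proof of (c).* At $\gamma=0$, $A$ is the Gram matrix of two independent functions. It is also affine in $\gamma$. This gives the first statement.

For the second, note that at $\sigma=0$ the function $u^{\Delta/2}f(u)$ solves (6) when $q^2\Phi^2$ equals

$$P_\Delta[f]=\Delta^2u-\frac4f\Big[u(1-u^2)f''+\big(\Delta-1-(\Delta+1)u^2\big)f'\Big].\tag{21}$$

Taking $f=1$ and $\Delta=5/2$ in the Rayleigh quotient gives $\mu_c^2\le15/4$.

We use the following comparison. Let two potentials have positive, regular, normalizable solutions, and let their difference change sign once, from $+$ to $-$. The Wronskian vanishes at both ends, so the ratio of the first solution to the second increases.

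The difference $(U_1-U_2)/W_0$ is linear in $u$ and positive at $u=0$. Hence $\hat\psi_1/\hat\psi_2$ increases, and $N_1\ge N_2$. Next,

$$P_{5/2}[(1+u)^{-1}]=\frac{24-7u+u^2}{4(1+u)}$$

is decreasing, so $(1+u)u^{-5/4}\hat\psi_2$ increases. Since $n_2\,d\tau\propto\hat\psi_2^2u^{-2}du$,

$$1-N_2(u)\le\frac{\int_0^uv^{1/2}(1+v)^{-2}dv}{\pi/4-1/2}\le\frac{3\sqrt3/16}{\pi/4-1/2}\,u\le\tfrac87u .$$

In particular, $\int un_2=\int_0^1N_2\,du\ge7/16$.

If $x_1+x_2=0$ and $x\ne0$, then $x^TAx>0$ directly from (19). Otherwise normalize $x_1+x_2=1$. Put $N=\sum x_iN_i$, $p=\sum x_ip_i$ and

$$Y=\int_0^1\frac{g_0N^2}{1-u^2}\,du,\qquad g_0=1-\tfrac38\gamma\mu_c^2u\ge1-0.422\,u .$$

Let $\bar x=\max(1,x_2)$. Treating $x_1\ge0$ and $x_1<0$ separately gives $N\ge1-\frac87\bar xu$. Therefore

$$Y\ge\frac7{24\bar x}\Big(1-\frac{0.422\cdot7}{32}\Big)\ge\frac{0.26}{\bar x}.$$

Suppose $x^TAx\le0$. With $\gamma\le0.3$, equation (19) gives

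$$\tfrac{64}9Y+3\int pL^{-1}p\le1 .$$

So $Y\le9/64$, which forces $x_2\ge0.26/Y$.

We bound the second term with the test function $u^2$, for which $\int u^2Lu^2=5$. Cauchy–Schwarz gives $\int pL^{-1}p\ge\frac15(\int u^2p)^2$. Using $s_1=0$ and $\int_0^1u^2(1-u^2)g_0^{-1}du<\frac14$,

$$\int u^2p=\frac{5x_2}{\mu_c^2}\int un_2+\int_0^12uN\,du\ge\tfrac7{12}x_2-\sqrt Y\ge\frac{0.15}Y-\sqrt Y .$$

We would therefore need

$$\tfrac{64}9Y+\tfrac35\big(0.15/Y-\sqrt Y\big)^2\le1 .$$

The first term increases with $Y$ and the second decreases. On the intervals $(0,0.08]$, $[0.08,0.11]$ and $[0.11,9/64]$, their sum exceeds $1.5$, $1.2$ and $1.06$ respectively. This is a contradiction. ∎

The phase diagram of [14] has $\gamma=0.1$ and a first order line that starts at the triple point. Theorem 3 excludes that part of the line, and with it the proposed condition.

The main example of [14] lies far from the triple point, so it needs an estimate at finite amplitude. From now on $m_1^2=0$, $m_2^2=-15/4$, $q_1\le2$, $q_2=1$ and $\gamma\le0.1$.

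**Lemma 2.** Consider a continuous family of solutions that starts at a normal solution and has $\nu\le2.8$ throughout. Every member is admissible, with $-0.311\le\ln\kappa\le0$ and $j\le\frac34$.

*Proof.* We assume $\sigma\le u/4$, which holds initially. We derive the conclusions and then the stronger bound $\sigma\le0.244\,u$. By continuity, the assumption then holds along the whole family.

*Admissibility.* Put $g=uG$. As long as $\Phi\le\nu$, we have $g\ge1-u/8-0.294u\ge1-0.42u$. Then $\Phi$ decreases by (7), so this bound holds everywhere. From (9),

$$|w_s|=\frac\gamma4\int\frac{|d\Phi^2|}G\le\frac23\ln\frac{e^{-1/8}}{e^{-1/8}-0.294}<0.28 .$$

With (15), this proves (17) and $\kappa\le1$.

*A trial pair.* Take $\tilde\sigma=0$ and $\tilde\Phi=(4.2-2.2u)/(1+3u)$. Then $\tilde\Phi'=-14.8/(1+3u)^2$ and $\tilde g\ge1-0.662u$. From (21),

$$P_{5/2}[(1+3u)^{-1}]-\tilde\Phi^2=\frac{(1-u)(0.36+7.09u-2.25u^2)}{(1+3u)^2}\ge0,$$

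$$\tfrac14P_4[(1+3u)^{-2}]-\tilde\Phi^2=\frac{0.36+22.48u-10.84u^2}{(1+3u)^2}>0 .$$

Both scalars thus have positive supersolutions, and the pair is subcritical.

*Bounds on $\kappa$ and $j$.* Since $\tilde\nu-\nu\ge\nu/2$, Lemma 1 gives

$$j+I\le\gamma\int_0^1\Big[|\tilde\Phi'|Q-\frac{\tilde g\,Q^2}{2(1-u^2)}\Big]du .\tag{22}$$

Insert (14), use $\frac12(\tilde g+3g)\ge2-u$, and maximize pointwise over $Q$:

$$\begin{aligned}-\ln\kappa+3I_g&\le\gamma\int_0^1\frac{(1-u^2)\tilde\Phi'^2}{4(2-u)}\,du\\&\le\frac{14.8^2\gamma}8\int_0^1\frac{1+\frac12u-\frac34u^2}{(1+3u)^4}\,du=\frac{14.8^2\gamma}8\cdot\frac{29}{256}<0.311 .\end{aligned}\tag{23}$$

The same maximization in (22), now with $\tilde g+g\ge0.9(2-u)$, gives $j\le0.311\cdot4/1.8<\frac34$.

*The improved bound on $\sigma$.* For $\sigma\le\frac14$ we have $h(-2\sigma)\ge\frac53\sigma^2$. Then (23) gives

$$\int(\dot\sigma^2+32W_0\sigma^2)\le\tfrac8{15}\cdot0.311<0.166 .$$

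The Green function of $L$ turns this into

$$\sigma(\tau)^2\le0.166\,(\tau\coth\tau-1)\coth\tau\le\tfrac{0.166}3\,\tau^2\coth\tau .$$

The ratio $\tau^2\coth\tau/3u^2$ is increasing and is below $0.356$ at $\tau=\ln2$. Hence $\sigma\le0.244\,u$ for $\tau\le\ln2$. For $\tau\ge\ln2$ we have $u\ge\sqrt3/2$, and (15) gives $\sigma\le\frac59\cdot0.311<0.21\,u$. ∎

**Theorem 4.** Suppose that a nodeless coexisting solution is joined to a normal solution by a continuous family of solutions with $\mu\le2.58$. Then:

(a) It has the lowest energy among admissible solutions of the same charge.

(b) The path formed by the normal branch and then the order-1 branch cannot be the ground state for all $\mu<2.79$.

*Proof.* Along the family, as long as $\nu\le2.8$, Lemma 2 gives $\nu\le2.58\,e^{0.311/4}<2.79$. So $\nu$ never reaches $2.8$. The coexisting solution is therefore admissible, with $j\le\frac34$ and $\nu=\nu_*<2.79$. It is subcritical because it is nodeless. Theorem 2 now gives (a).

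For (b), follow the stated path from small $\mu$. Since $\nu\ge\mu$ by (15), there is a first point with $\nu=\nu_*$, and it has $\mu<2.79$. By Lemma 2 that solution is admissible. It differs from the coexisting solution, so by Theorem 1 it is not subcritical. It is therefore not a ground state. ∎

For $q_1=2$ and $\gamma=0.1$, Ref. [14] reports a coexisting branch that extends down to $\mu=2.57$, where such a branch joins a pure one. It also reports that order 1 is the ground state from its onset up to $\mu=2.797$. Provided the reported solutions are nodeless, as the lowest branches are, Theorem 4 shows that these two statements cannot both be true. If the coexisting branch is correct, order 1 loses stability before the claimed first order transition.

## IV. Conclusions

We reduced the backreacted soliton equations to a form in which two solutions can be compared exactly. This gave uniqueness and minimum energy theorems for any number of orders, without an expansion in the amplitude or in $\gamma$.

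At the triple point, the order of the transition is decided by the matrix (19). A direct first order transition there needs backreaction above a threshold, and for the masses of [14] that threshold exceeds $0.3$. At their value $\gamma=0.1$ the orders coexist near the triple point, and the entanglement entropy has no jump there. Their example at finite amplitude is inconsistent with the coexisting solutions they report.

These results concern static homogeneous solitons and do not address black holes or inhomogeneous phases. Theorems 1 and 2 assume the bounds (17). Theorem 3 is local. Theorem 4 takes the existence of a coexisting solution as its hypothesis. We have not excluded first order transitions at every value of $\mu$, and locating the edges of the coexisting region away from the triple point still requires numerical work.
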